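# A short proof of well-posedness of the Poisson problem in domains with Ahlfors regular boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton, Mayboroda and Pacati proved that the Poisson problem for real elliptic operators is well posed in weighted averaged Sobolev spaces on domains with Ahlfors regular boundary. We give a short proof with the same range of exponents. The only elliptic regularity theory it quotes is the classical interior theory. The solution operator is dominated by one nonnegative matrix indexed by Whitney cubes, and the whole range follows from one bound on partial row sums of that matrix. The proof also gives their second main theorem, and it proves their conjecture that the corkscrew and Harnack chain hypotheses can be relaxed to the weak local John condition.

## 1. Results

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a connected open set with unbounded complement, and let $\Gamma=\partial\Omega$. Thus $\operatorname{diam}\Omega=\operatorname{diam}\Gamma$. Assume that $\Gamma$ is $d$-Ahlfors regular, where $0<d<n$. That is, $\sigma=\mathcal H^d|_\Gamma$ satisfies $\sigma(B(\xi,r))\approx r^d$ for $\xi\in\Gamma$ and $0<r\le\operatorname{diam}\Gamma$. Put
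$$\delta(x)=\operatorname{dist}(x,\Gamma),\qquad w=\delta^{d+1-n},\qquad B_x=B(x,\delta(x)/2),$$
and write $\langle f\rangle_E$ for the Lebesgue average of $f$ over $E$.

We assume the *weak local John condition*, with a constant $\lambda\in(0,1)$:

**(J)** For each $x\in\Omega$ there is a Borel set $F_x\subset\Gamma$ with $\sigma(F_x)\ge\lambda\delta(x)^d$ such that each $\xi\in F_x$ is joined to $x$ by a path $\zeta:[0,T]\to\Omega\cup\{\xi\}$, parametrized by arc length from $\xi$, with $\delta(\zeta(t))\ge\lambda t$.

Let $L=-\operatorname{div}A\nabla$, where $A$ is real and measurable, $Az\cdot z\ge\Lambda^{-1}w|z|^2$ and $|A|\le\Lambda w$. Let $L^*=-\operatorname{div}A^T\nabla$. A star marks objects associated with $L^*$.

A function $u\in W^{1,1}_{loc}(\Omega)$ has *finite energy* if $\nabla u\in L^2(w)$. It has *zero trace* if
$$\lim_{r\to0}r^{-n}\int_{\Omega\cap B(\xi,r)}|u|=0\quad\text{for $\sigma$-a.e. }\xi\in\Gamma.$$

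Let $p_L^+>2$ be the exponent in Meyers's interior estimate [Me]. That is, if $2\le\beta<p_L^+$, $B$ is a ball with $4B\subset\Omega$, and $u\in W^{1,2}(2B)$ solves $Lu=-\operatorname{div}(wH)$, then
$$\langle|\nabla u|^\beta\rangle_B^{1/\beta}\lesssim\langle|\nabla u|^2\rangle_{2B}^{1/2}+\langle|H|^\beta\rangle_{2B}^{1/\beta}.\tag{1}$$

Call $\alpha\in(0,1]$ a *decay exponent* for $L$ if
$$|u(x)|\le C(\delta(x)/\rho)^\alpha\tag{2}$$
whenever $x\in\Omega$, $\rho>0$, $u$ has finite energy and zero trace, and $Lu=0$ and $|u|\le1$ in $\Omega\cap B(x,\rho)$.

For $0<p\le\infty$ define
$$\mathcal N(F)=\Big\|\delta(x)^{1-s}\langle|F|^\beta\rangle_{B_x}^{1/\beta}\Big\|_{L^p(\Omega,\ \delta^{d-n}dx)}.$$

**Theorem A.** *The operators $L$ and $L^*$ have decay exponents. Let $\alpha$ and $\alpha^*$ be any such exponents, and put $a=\max(\alpha,1-d)$ and $a^*=\max(\alpha^*,1-d)$. Suppose that $(p_{L^*}^+)'<\beta<p_L^+$ and that either*
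$$1\le p\le\infty,\qquad \frac{1-a^*}{p}<s<a+\frac{1-a}{p},\tag{3}$$
*or*
$$0<p<1,\qquad 1-a^*+\frac dp-d<s<1.\tag{4}$$
*Then for each $H$ with $\mathcal N(H)<\infty$ there is exactly one weak solution of $Lu=-\operatorname{div}(wH)$ in $\Omega$ with zero trace and $\mathcal N(\nabla u)<\infty$. It satisfies $\mathcal N(\nabla u)\le C\mathcal N(H)$, with $C$ independent of $H$.*

For $\varphi\in\operatorname{Lip}_c(\mathbb R^n)$, let $P\varphi$ be the finite energy solution of $Lv=0$ such that $v-\varphi$ has zero trace (see §4). Fix $\kappa>0$ and let $Nv(\xi)=\sup\{|v(y)|:y\in\Omega,\ |y-\xi|<(1+\kappa)\delta(y)\}$. For $1<q<\infty$, say that $L$ satisfies $(D_q)$ if $\|N(P\varphi)\|_{L^q(\sigma)}\lesssim\|\varphi\|_{L^q(\sigma)}$ for all such $\varphi$. We regard $(D_\infty)$ as no assumption.

**Theorem B.** *Let $q,q^*\in(1,\infty]$. Suppose that $L$ satisfies $(D_q)$ and $L^*$ satisfies $(D_{q^*})$. Then Theorem A holds with*
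$$a=\max(\alpha,\,1-d+d/q^*),\qquad a^*=\max(\alpha^*,\,1-d+d/q),$$
*and with (3) replaced by*
$$1\le p\le\infty,\qquad(1-a^*)\Big(1-\frac{q'}{p'}\Big)_+<s<1-(1-a)\Big(1-\frac{(q^*)'}{p}\Big)_+.\tag{3$'$}$$

### Previous results

Theorems A and B contain Theorems 1.5 and 1.17 of Barton, Mayboroda and Pacati [BMP1]. The inequalities above describe their polygons in the $(s,1/p)$-plane, including the edge $p=\infty$. Their hypotheses imply ours, as follows.

- For $d=n-1$ they assume (J). For $d>n-1$ they assume interior corkscrews and Harnack chains, and for $d<n-1$ these exist automatically [DFM1, Lemmas 2.1 and 11.6]. Joining corkscrew points at the scales $2^{-j}\delta(x)$ by Harnack chains gives (J), with $F_x=\Gamma\cap B(x,2\delta(x))$.
- Their $\alpha$ is the exponent in a boundary Hölder estimate with a weighted average of $|u|$ on the right. That estimate, on the ball of radius $\rho/4$ about a boundary point nearest to $x$, implies (2) when $16\delta(x)\le\rho\le\operatorname{diam}\Omega$. For smaller $\rho$, (2) is trivial, and for larger $\rho$ we have $u=0$. So their $\alpha$ is a decay exponent.
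- Their continuous finite energy solution with boundary values $\varphi|_\Gamma$ is $P\varphi$.

Earlier results on fractional smoothness treat Lipschitz domains, for the Laplacian [JK] and for transversally constant coefficients [BM]. In rough domains there are related results in other function spaces, using barriers and superharmonic weights [H, S] or Carleson-type data [MPT].

To our knowledge, [BMP1] contains the only previous proof of its theorems. The sequel [BMP2] uses them, and restates the conjecture of [BMP1] that (J) suffices when $d>n-1$.

### What is new

The proof in [BMP1] imports boundary regularity and Green functions separately for $d<n-1$, $d=n-1$ and $d>n-1$, from [DFM1, HK, DFM2] among other sources. It constructs both anew in the plane. It then treats $p\le1$ using a representation formula, elliptic measure and a decomposition into three regions. Real interpolation and duality give $p>1$, and a second pass through the argument gives the exponent $1-d$.

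Our proof treats all $n$ and $d$ at once. It needs no pointwise Green function, elliptic measure, quoted boundary regularity or interpolation spaces. Its inputs are the Lax–Milgram lemma, Poincaré's inequality on a cube, the Riesz–Thorin theorem for matrices, and the interior estimates of Caccioppoli, De Giorgi–Moser and Meyers. No result of [BMP1] is used. There are two main simplifications.

1. The problem is reduced at the outset to a nonnegative matrix (Lemma 8). One estimate for that matrix (Lemma 9) gives both (3) and (4).
2. Boundary decay follows from a pointwise Hardy inequality and the *interior* Moser estimate (Lemma 5). This uses only (J), so Theorems A and B also prove the conjecture above.

Several ingredients are known ideas, which we reprove. Lemma 2 is a chaining argument as in [KL] and [BMP1, §3]. The logarithm in Lemma 5 is Moser's device [Mo]. Lemma 6 is an averaged form of the comparison between the Green function and elliptic measure [CFMS]. That comparison is also central in [BMP1], whose §9 uses sums of bump functions as Dirichlet data. Our uniqueness argument is the usual duality argument, as in [BMP1, §5].

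## 2. Whitney cubes and matrices

Partition $\Omega$ into the maximal dyadic cubes $Q\subset\Omega$ with $\operatorname{dist}(Q,\Gamma)\ge40\operatorname{diam}Q$. The letters $Q,R$ denote such cubes. Write $x_Q$ for the center and $\ell_Q$ for the side length. For $t\in2^{\mathbb Z}$ let $\mathcal W_t=\{Q:\ell_Q=t\}$.

Let $\widehat Q=B(x_Q,8\operatorname{diam}Q)$. Then $4\widehat Q\subset\Omega$, and $\delta\approx\ell_Q$ on $4\widehat Q$. Write $Q\sim R$ if $\widehat Q$ meets $\widehat R$. Each $Q$ has boundedly many such neighbors, all of comparable size.

For $Q\in\mathcal W_t$, the sets $\Gamma\cap B(x_Q,2\delta(x_Q))$ have measure $\approx t^d$ and bounded overlap. Hence
$$\#\{Q\in\mathcal W_t:Q\cap B(x,\rho)\ne\emptyset\}\lesssim(\rho/t)^d\qquad(\rho\gtrsim t).\tag{5}$$
Multiplying by $t^{d+1}$ and summing over $t\lesssim\rho$ gives
$$\int_{\Omega\cap B(x,\rho)}w\lesssim\rho^{d+1}\qquad(\rho\gtrsim\delta(x)).\tag{6}$$

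For sequences $h=(h_Q)$ and functions $F$, put
$$\|h\|_{p,s}=\big\|(\ell_Q^{d/p-s}h_Q)_Q\big\|_{\ell^p},\qquad [F]_{Q,\beta}=\langle|F|^\beta\rangle_Q^{1/\beta},\qquad\|F\|_{p,s,\beta}=\big\|([F]_{Q,\beta})_Q\big\|_{p,s}.$$
If $x\in Q$, then $B_x$ contains $Q$ and meets only cubes of comparable size within distance $C\ell_Q$. Therefore
$$\mathcal N(F)\approx\|\delta F\|_{p,s,\beta}.$$
Let $d\mu=\delta^{-2}w\,dx$, so that $\mu(Q)\approx\ell_Q^{d-1}$. For $1\le p\le\infty$, Hölder's inequality gives
$$\int_\Omega|F||G|\,d\mu\lesssim\|F\|_{p,s,\beta}\|G\|_{p',1-s,\beta'}.\tag{7}$$

Let $m(Q,R)$ be a nonnegative matrix, and let $m_{r,t}$ be its block with $Q\in\mathcal W_r$ and $R\in\mathcal W_t$. For $1\le p\le\infty$, call the point $(s,1/p)$ *good* for $m$ if
$$\|m_{r,t}\|_{\ell^p\to\ell^p}\le C(r/t)^{s-d/p}\quad\text{for all }r,t.$$

**Lemma 1.** *The good points form a convex set. If $(s_0,1/p)$ and $(s_1,1/p)$ are good and $s_0<s<s_1$, then $\|mh\|_{p,s}\lesssim\|h\|_{p,s}$.*

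*Proof.* Convexity is the Riesz–Thorin theorem applied to each block. In the norm $\|\cdot\|_{p,s}$, the block $m_{r,t}$ has norm $\lesssim\min\{(r/t)^{s_0-s},(r/t)^{s_1-s}\}$. This is summable over $r/t\in2^{\mathbb Z}$, so Young's convolution inequality on $\mathbb Z$ applies. ∎

## 3. Hardy's inequality

**Lemma 2.** *If $u\in W^{1,1}_{loc}(\Omega)$ has zero trace, then for each $x\in\Omega$,*
$$\langle|u|\rangle_{B_x}\lesssim\delta(x)^{-d}\int_{\Omega\cap B(x,\delta(x)/\lambda)}|\nabla u|\,w.$$

*Proof.* Take $\xi\in F_x$ at which the trace vanishes, and let $\zeta$ be the path in (J). Then $\lambda t\le\delta(\zeta(t))\le t$ and $T\le\delta(x)/\lambda$. The trace condition gives $\langle|u|\rangle_{B_{\zeta(t)}}\to0$ as $t\to0$.

For $|z|<1/2$, the point $\zeta(t)+\delta(\zeta(t))z$ moves with speed at most $3/2$. Differentiate along these paths and average in $z$, mollifying $|u|$ first on compact subintervals of $(0,T]$. This gives
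$$\langle|u|\rangle_{B_x}\le\frac32\int_0^T\langle|\nabla u|\rangle_{B_{\zeta(t)}}\,dt.$$
If $y\in B_{\zeta(t)}$, then $\lambda t/2\le\delta(y)\le|y-\xi|\le2t$ and $|y-x|<T$. By Fubini's theorem,
$$\langle|u|\rangle_{B_x}\lesssim\int_{\Omega\cap B(x,\delta(x)/\lambda)}\mathbf 1_{\{|y-\xi|\le4\delta(y)/\lambda\}}\,|\nabla u(y)|\,\delta(y)^{1-n}\,dy.$$
Now average over $\xi\in F_x$. The average of the indicator is $\lesssim\delta(y)^d/\delta(x)^d$. ∎

**Lemma 3.** *Let $1\le p\le\infty$, $s>0$, $1\le\beta<\infty$ and $u\in W^{1,1}_{loc}(\Omega)$.*

*(a) If $u$ has zero trace, then $\|u\|_{p,s,\beta}\lesssim\|\delta\nabla u\|_{p,s,\beta}$.*

*(b) If $\|u\|_{p,s,\beta}<\infty$, then $u$ has zero trace.*

*Proof.* (a) Let $m(Q,R)=(\ell_R/\ell_Q)^d$ if $R$ meets $B(x_Q,\delta(x_Q)/\lambda)$, and let $m(Q,R)=0$ otherwise. Poincaré's inequality on $Q$ and Lemma 2 give
$$[u]_{Q,\beta}\lesssim[\delta\nabla u]_{Q,\beta}+[u]_{Q,1}\lesssim\sum_Rm(Q,R)[\delta\nabla u]_{R,\beta}.$$
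The block $m_{r,t}$ vanishes unless $t\lesssim r$. By (5), its row sums are $\lesssim1$ and its column sums are $\lesssim(t/r)^d$. So $(\tau,0)$ and $(\tau,1)$ are good for every $\tau\ge0$, and Lemma 1 applies.

(b) For every ball $B$ we have $\|\delta\mathbf 1_B\|_{p',1-s,\beta'}<\infty$, by (5) and $s>0$. So (7) gives $\int_{\Omega\cap B}|u|\delta^{d-n}<\infty$. Ahlfors regularity and $d<n$ give $\int_\Gamma|y-\xi|^{-n}d\sigma(\xi)\lesssim\delta(y)^{d-n}$. By Fubini's theorem, $|u(y)||y-\xi|^{-n}$ is integrable over $\Omega\cap B(\xi,1)$ for $\sigma$-a.e. $\xi$. For such $\xi$,
$$r^{-n}\int_{\Omega\cap B(\xi,r)}|u|\le\int_{\Omega\cap B(\xi,r)}\frac{|u(y)|}{|y-\xi|^{n}}\,dy\longrightarrow0\qquad(r\to0).\qquad∎$$

## 4. Energy solutions

### Interior estimates

If $4B\subset\Omega$, then a constant multiple of $A$ is uniformly elliptic on $2B$, with constants independent of $B$. So $W^{1,2}_{loc}$ solutions of $Lu=0$ are continuous, and the De Giorgi–Moser bound [HL, Theorem 4.1] holds. It states that for $v\in W^{1,2}(2B)$ and a constant $M\ge0$,
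$$v\ge0\ \text{ and }\ Lv\le M\delta^{-2}w\ \text{ in }2B\quad\Longrightarrow\quad\sup_Bv\lesssim\langle v\rangle_{2B}+M.\tag{8}$$
Recall that convex Lipschitz functions of solutions are subsolutions.

Suppose that $u\in W^{1,2}(\widehat Q)$ solves $Lu=0$. Apply (1), Caccioppoli's inequality and (8) on successively doubled balls. This gives
$$\sup_Q|u|+[\delta\nabla u]_{Q,\beta}\lesssim\langle|u|\rangle_{\widehat Q}\qquad(1\le\beta<p_L^+).\tag{9}$$

### Solution operators

Let $W$ be the space of finite energy functions and let $W_0=W\cap L^2(\mu)$. By Lemma 3 with $(p,s,\beta)=(2,\frac12,2)$, the space $W_0$ consists exactly of the functions in $W$ with zero trace, and
$$\|u\|_{L^2(\mu)}\lesssim\|\nabla u\|_{L^2(w)}\qquad(u\in W_0).$$
Thus $W_0$ is a Hilbert space under the energy norm.

Finite sums of a Whitney partition of unity give $\chi_j\in C_c^\infty(\Omega)$ with $0\le\chi_j\le1$ and $|\nabla\chi_j|\lesssim1/\delta$, such that on each compact set $\chi_j=1$ for large $j$. By dominated convergence, $\chi_j\psi\to\psi$ in $W_0$ for each $\psi\in W_0$. Mollifying shows that $C_c^\infty(\Omega)$ is dense in $W_0$.

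Likewise, if $U$ is open and $u\in W$ solves $Lu=0$ in $\Omega\cap U$, we may test the equation with any $\psi\in W_0$ that vanishes outside a compact subset of $U$. If also $u\in W_0$, testing with $\eta^2u$ gives
$$\int_\Omega\eta^2|\nabla u|^2w\lesssim\int_\Omega u^2|\nabla\eta|^2w\qquad(\eta\in\operatorname{Lip}_c(U)).\tag{10}$$

For $H\in L^2(w)$ and $f\in L^2(\mu)$, the Lax–Milgram lemma defines $SH,Kf\in W_0$ by
$$\int A\nabla SH\cdot\nabla\psi=\int H\cdot\nabla\psi\,w,\qquad\int A\nabla Kf\cdot\nabla\psi=\int f\psi\,d\mu\qquad(\psi\in W_0).$$
Both operators are bounded into $W_0$, so $K$ is bounded on $L^2(\mu)$. Testing these equations and those for $L^*$ against one another shows that $K^*$ is the adjoint of $K$ on $L^2(\mu)$, and that
$$\int\nabla SH\cdot\Phi\,w=\int H\cdot\nabla S^*\Phi\,w,\qquad\int f\,SH\,d\mu=\int H\cdot\nabla K^*f\,w.\tag{11}$$
By (6), $\operatorname{Lip}_c(\mathbb R^n)\subset W$. The Dirichlet solution of §1 is $P\varphi=\varphi-S(w^{-1}A\nabla\varphi)$.

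**Lemma 4 (maximum principle).**

*(a) If $f\ge0$, then $Kf\ge0$.*

*(b) If $0\le\varphi\le M$, then $0\le P\varphi\le M$.*

*(c) If $\varphi\ge0$ and $Kf\le P\varphi$ on $\{f\ne0\}$, then $Kf\le P\varphi$ in $\Omega$.*

*Proof.* Take $z=-Kf$ in (a), $z=-P\varphi$ or $z=P\varphi-M$ in (b), and $z=Kf-P\varphi$ in (c). In each case $z_+$ is bounded by $|Kf|$ or by $|\varphi-P\varphi|$, so $z_+\in W_0$. Testing gives $\int A\nabla z\cdot\nabla z_+\le0$. Hence $z_+=0$. ∎

### Decay at the boundary

**Lemma 5.** *The operator $L$ has a decay exponent.*

*Proof.* Let $M=3/\lambda$. We claim that there is a constant $\theta<1$ with the following property: if $u\in W_0$ satisfies $Lu=0$ and $|u|\le1$ in $\Omega\cap B(x,M\delta(x))$, then $|u(x)|\le\theta$.

By a limiting argument, we may assume that $|u|\le c<1$ there. Put $v=-\log(1-u_+)$, a nonnegative subsolution. Let $\eta$ be a cutoff that equals $1$ on $B(x,\delta(x)/\lambda)$, vanishes outside the double of this ball, and satisfies $|\nabla\eta|\lesssim1/\delta(x)$. Testing with $\eta^2u_+/(1-u_+)\in W_0$ gives
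$$\int\eta^2A\nabla v\cdot\nabla v=-2\int\eta\,u_+\,A\nabla v\cdot\nabla\eta.$$
Hence, by (6), $\int\eta^2|\nabla v|^2w\lesssim\int|\nabla\eta|^2w\lesssim\delta(x)^{d-1}$.

Since $\eta v\in W_0$, it has zero trace. By (8), Lemma 2, the Cauchy–Schwarz inequality and (6),
$$v(x)\lesssim\langle v\rangle_{B_x}\lesssim\delta(x)^{-d}\,\delta(x)^{(d-1)/2}\,\delta(x)^{(d+1)/2}=1.$$
The constants do not depend on $c$. Thus $u(x)\le\theta:=1-e^{-C}$. The same holds for $-u$, which proves the claim.

Now let $u,x,\rho$ be as in (2). We may assume that $\delta(x)<\rho/2$. Let $\xi\in\Gamma$ be nearest to $x$ and put $\omega(r)=\sup_{\Omega\cap B(\xi,r)}|u|$. Applying the claim at each point of $\Omega\cap B(\xi,r)$ gives $\omega(r)\le\theta\,\omega((M+1)r)$ whenever $(M+1)r\le\rho/2$. Iteration gives (2). ∎

Define
$$g_R=K\mathbf 1_{\widehat R}\ge0.$$

**Lemma 6.** *There are Lipschitz functions $0\le\varphi_R\le1$, supported in $B(x_R,C\ell_R)$, such that $g_R\lesssim P\varphi_R$. Consequently,*
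$$\sum_{R\in\mathcal W_t}g_R\le C\quad\text{in }\Omega,\text{ uniformly in }t.\tag{12}$$

*Proof.* Since $K$ is bounded on $L^2(\mu)$, we have $\langle g_R\rangle_{2\widehat R}\lesssim1$. By (8), $g_R\lesssim1$ on $\widehat R$.

Let $\varphi_R$ equal $1$ on $B(x_R,M\ell_R)$ and vanish outside the double of this ball, with $M$ large. On the smaller ball, $\varphi_R-P\varphi_R\in W_0$ equals $1-P\varphi_R$, which is a solution with values in $[0,1]$. By (2), $1-P\varphi_R\lesssim M^{-\alpha}$ on $\widehat R$. Fix $M$ so that $P\varphi_R\ge1/2$ on $\widehat R$. Then Lemma 4(c) gives $g_R\lesssim P\varphi_R$ in $\Omega$.

Finally, $\sum_{R\in\mathcal W_t}\varphi_R\le C$. Applying Lemma 4(b) to finite subsums gives (12). ∎

**Lemma 7.** *Suppose that $0\le\gamma\le d$, that $1-d+\gamma>0$, and that*
$$g_R(y)\lesssim\big(\ell_R/\operatorname{dist}(y,\widehat R)\big)^\gamma\tag{13}$$
*for all $R$ and all $y\in\Omega$ at positive distance from $\widehat R$. Then $1-d+\gamma$ is a decay exponent for $L^*$.*

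By (12), the bound (13) always holds with $\gamma=0$, for both $L$ and $L^*$. So the numbers $a$ and $a^*$ in Theorem A are decay exponents for $L$ and $L^*$.

*Proof.* Let $u,x,\rho$ be as in (2), for $L^*$, and let $R$ contain $x$. We may assume that $\rho\ge100\operatorname{diam}R$, so that $\widehat R\subset B(x,\rho/8)$. Put $v=K(\mathbf 1_{\widehat R}\operatorname{sgn}u)$. Then $|v|\le g_R$ by Lemma 4(a).

Let $\eta=1$ on $B(x,\rho/3)$ and $\eta=0$ outside $B(x,\rho/2)$, with $|\nabla\eta|\lesssim1/\rho$. Test the equation for $v$ with $\eta u$, test the equation for $u$ with $\eta v$, and subtract:
$$\int_{\widehat R}|u|\,d\mu=\int\big(u\,A\nabla v\cdot\nabla\eta-v\,A\nabla\eta\cdot\nabla u\big).$$
On $\Omega\cap\{\rho/4<|y-x|<\rho\}$ we have $L^*u=Lv=0$, $|u|\le1$ and $|v|\lesssim(\ell_R/\rho)^\gamma$. By the Cauchy–Schwarz inequality, (10) and (6), the right side is $\lesssim\rho^{d-1}(\ell_R/\rho)^\gamma$. By (9), the left side is $\gtrsim\ell_R^{d-1}|u(x)|$. Since $\ell_R\approx\delta(x)$, this proves the lemma. ∎

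## 5. The dominating matrix

Define
$$k(Q,R)=\ell_Q^{1-d}\int_{\widehat Q}g_R\,d\mu\approx\langle g_R\rangle_{\widehat Q},$$
and let $k^*$ be the corresponding matrix for $L^*$. Since $K^*$ is the adjoint of $K$,
$$\ell_Q^{d-1}k(Q,R)=\ell_R^{d-1}k^*(R,Q).\tag{14}$$

**Lemma 8.** *Let $(p_{L^*}^+)'<\beta<p_L^+$, and let $H$ be bounded with compact support in $\Omega$. Then*
$$[\delta\nabla SH]_{Q,\beta}\lesssim\sum_R\big(\mathbf 1_{Q\sim R}+k(Q,R)\big)[\delta H]_{R,\beta}.$$

*Proof.* By linearity, assume that $H$ vanishes outside one cube $R$. Put $u=SH$.

Suppose that $Q\sim R$. If $\beta\ge2$, then (1) and the energy bound $\int|\nabla u|^2w\lesssim\int_R|H|^2w$ give $[\nabla u]_{Q,\beta}\lesssim[H]_{R,\beta}$. If $\beta<2$, the same argument gives $[\nabla S^*\Phi]_{R,\beta'}\lesssim[\Phi]_{Q,\beta'}$ for bounded $\Phi$ vanishing outside $Q$. The bound for $u$ then follows from the first identity in (11).

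Otherwise $\widehat Q$ and $\widehat R$ are disjoint. Put $v=K^*(\mathbf 1_{\widehat Q}\operatorname{sgn}u)$. Then $Lu=0$ in $\widehat Q$, $L^*v=0$ in $\widehat R$, and $|v|\le g_Q^*$. Using (9) for $u$, then (11), then (9) for $v$, we get
$$\begin{aligned}\ell_Q^{d-1}[\delta\nabla u]_{Q,\beta}&\lesssim\int_{\widehat Q}|u|\,d\mu=\int_RH\cdot\nabla v\,w\\&\lesssim\ell_R^{d-1}[\delta H]_{R,\beta}[\delta\nabla v]_{R,\beta'}\lesssim\ell_R^{d-1}k^*(R,Q)[\delta H]_{R,\beta}.\end{aligned}$$
Now use (14). ∎

Put $D(Q,R)=\ell_Q+\ell_R+|x_Q-x_R|$.

**Lemma 9.** *If $a$ is a decay exponent for $L$, then for all $Q$, $t$ and $\rho>0$,*
$$\sum_{R\in\mathcal W_t,\ D(Q,R)\ge\rho}k(Q,R)\lesssim\min\{1,(\ell_Q/\rho)^a\}.$$

*Proof.* Let $u\in W_0$ be the sum of $g_R$ over finitely many of these cubes. It suffices to bound $u$ on $\widehat Q$. By (12), $0\le u\le C$, so we may assume that $\rho/\ell_Q$ is large.

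For $x\in\widehat Q$ and $y\in\widehat R$ we have $\ell_R\lesssim\delta(y)\le\delta(x)+|x-y|$. Therefore $\rho\le D(Q,R)\lesssim\ell_Q+|x-y|$, and so $|x-y|\ge c\rho$. Thus $Lu=0$ in $\Omega\cap B(x,c\rho)$, and (2) gives $u(x)\lesssim(\ell_Q/\rho)^a$. ∎

## 6. Proof of Theorem A

Lemma 5 gives the first assertion. Steps 1 and 2 show that $k$ is bounded in the norm $\|\cdot\|_{p,s}$.

**Step 1: $p\ge1$.** By Lemma 9 with $\rho=t$, the row sums of $k_{r,t}$ are $\lesssim\min\{1,(r/t)^a\}$. So $(0,0)$ and $(a,0)$ are good for $k$. Likewise, $(0,0)$ and $(a^*,0)$ are good for $k^*$.

By (14), $k_{r,t}$ is $(r/t)^{1-d}$ times the transpose of $k^*_{t,r}$. Hence
$$(\tau,1/p)\text{ is good for }k^*\quad\Longrightarrow\quad(1-\tau,1/p')\text{ is good for }k.\tag{15}$$
So $(1,1)$ and $(1-a^*,1)$ are good for $k$. By convexity, both endpoints of the interval in (3) give good points. Lemma 1 now gives boundedness.

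**Step 2: $p<1$.** Since $(\sum x_i)^p\le\sum x_i^p$ for $x_i\ge0$, it suffices to show that
$$\sum_Q(\ell_Q/\ell_R)^{d-ps}\,k(Q,R)^p\lesssim1\quad\text{for each }R.$$
For $r,\rho\in2^{\mathbb Z}$, let $\mathcal B$ be the set of cubes $Q$ with $\ell_Q=r\ell_R$ and $\rho\ell_R\le D(Q,R)<2\rho\ell_R$. It is empty unless $\rho\ge\max(1,r)$. By (5), $\#\mathcal B\lesssim(\rho/r)^d$. By (14) and Lemma 9 for $L^*$,
$$\sum_{Q\in\mathcal B}k(Q,R)\lesssim r^{1-d}\rho^{-a^*}.$$
By Hölder's inequality, the contribution of $\mathcal B$ is at most a constant times
$$r^{d-ps}(\rho/r)^{d(1-p)}\big(r^{1-d}\rho^{-a^*}\big)^p=r^{p(1-s)}\rho^{d(1-p)-pa^*}.$$
Since $s<1$, the sum over $r\le\rho$ is $\lesssim\rho^{\,p(1-a^*+d/p-d-s)}$. By (4) this exponent is negative, so the sum over $\rho\ge1$ converges.

The matrix $\mathbf 1_{Q\sim R}$ is bounded in every $\|\cdot\|_{p,s}$. So in both cases Lemma 8 gives
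$$\|\delta\nabla SH\|_{p,s,\beta}\lesssim\|\delta H\|_{p,s,\beta}\tag{16}$$
for all bounded $H$ with compact support in $\Omega$.

**Step 3: existence.** Put $(p_1,s_1)=(p,s)$ if $p\ge1$, and $(p_1,s_1)=(1,s+d-d/p)$ if $p<1$. Then $(p_1,s_1)$ satisfies (3), so $0<s_1<1$. Also $\|h\|_{p_1,s_1}\le\|h\|_{p,s}$.

Given $H$ with $\mathcal N(H)<\infty$, let $H_j=\chi_j\mathbf 1_{\{|H|\le j\}}H$ and $u_j=SH_j$. These solutions have zero trace. By (16) and Lemma 3(a),
$$\|u_j\|_{p_1,s_1,\beta}+\|\delta\nabla u_j\|_{p,s,\beta}\lesssim\|\delta H\|_{p,s,\beta}.$$
Since $1<\beta<\infty$, a subsequence converges weakly in $W^{1,\beta}_{loc}(\Omega)$ to some $u$. As $H_j\to H$ in $L^1_{loc}(\Omega)$, we have $Lu=-\operatorname{div}(wH)$. By weak lower semicontinuity on each cube and Fatou's lemma, $u$ obeys the same bound. By Lemma 3(b), it has zero trace.

**Step 4: uniqueness.** Suppose that $Lu=0$, that $u$ has zero trace, and that $\mathcal N(\nabla u)<\infty$. By Lemma 3(a), $U=|u|+\delta|\nabla u|$ satisfies $\|U\|_{p_1,s_1,\beta}<\infty$.

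Let $\Phi$ be bounded with compact support in $\Omega$, and let $v=S^*\Phi$. The triple $(p_1',1-s_1,\beta')$ satisfies the hypotheses of the theorem for $L^*$. By (16) and Lemma 3(a), $V=|v|+\delta|\nabla v|$ satisfies $\|V\|_{p_1',1-s_1,\beta'}<\infty$. Thus $UV\in L^1(\mu)$ by (7).

Since $u\in W^{1,\beta}_{loc}$ and $v\in W^{1,\beta'}_{loc}$, mollification justifies the identities
$$\int\Phi\cdot\nabla(\chi_ju)\,w=\int A\nabla(\chi_ju)\cdot\nabla v,\qquad0=\int A\nabla u\cdot\nabla(\chi_jv).$$
Both integrands on the right tend pointwise to $A\nabla u\cdot\nabla v$, and both are dominated by $CUV\delta^{-2}w$. Hence $\int\Phi\cdot\nabla u\,w=0$ for every $\Phi$. So $\nabla u=0$, and $u=0$ by Lemma 3(a). ∎

## 7. Proof of Theorem B

Suppose that $L$ satisfies $(D_q)$ with $q<\infty$. For $y\in\Omega$, the set $\Delta_y=\Gamma\cap B(y,(1+\kappa)\delta(y))$ has measure $\approx\delta(y)^d$. So for continuous $v$,
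$$\delta(y)^d|v(y)|^q\lesssim\int_{\Delta_y}(Nv)^q\,d\sigma.\tag{17}$$

**The point $(0,1/q)$ is good for $k$.** Let $h\ge0$ be finitely supported in $\mathcal W_t$, and put $\varphi=\sum h_R\varphi_R$. By Lemma 6, for each $Q$ there is $y_Q\in\widehat Q$ with $(kh)_Q\lesssim P\varphi(y_Q)$. The sets $\Delta_{y_Q}$, $Q\in\mathcal W_r$, have bounded overlap. So do the supports of the $\varphi_R$, $R\in\mathcal W_t$. By (17) and $(D_q)$,
$$r^d\sum_{Q\in\mathcal W_r}(kh)_Q^q\lesssim\|N(P\varphi)\|_{L^q(\sigma)}^q\lesssim\|\varphi\|_{L^q(\sigma)}^q\lesssim t^d\sum_Rh_R^q.$$

**The bound (13) holds with $\gamma=d/q$.** By Lemma 6, (17) and $(D_q)$, we have $g_R(y)\lesssim(\ell_R/\delta(y))^\gamma$. Put
$$\rho_j(y)=\min\{j,\operatorname{dist}(y,\widehat R)\},\qquad M_j=\sup_\Omega\rho_j^\gamma g_R.$$
By (12), $M_j$ is finite. Let $\varepsilon>0$, and take $y$ with $\rho=\rho_j(y)>0$.

- If $\delta(y)\ge\varepsilon\rho$, then $\rho^\gamma g_R(y)\le C\varepsilon^{-\gamma}\ell_R^\gamma$.
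- If $\delta(y)<\varepsilon\rho$, note that $Lg_R=0$ and $g_R\le M_j(2/\rho)^\gamma$ in $\Omega\cap B(y,\rho/2)$. So (2) gives $\rho^\gamma g_R(y)\le C\varepsilon^\alpha M_j$.

Choose $\varepsilon$ with $C\varepsilon^\alpha\le1/2$. Then $M_j\lesssim\ell_R^\gamma$, and letting $j\to\infty$ gives (13).

**Conclusion.** The same two facts hold for $L^*$ and $q^*$. For $q=\infty$ or $q^*=\infty$, they were proved earlier. By Lemma 7, the numbers $a$ and $a^*$ of Theorem B are decay exponents for $L$ and $L^*$. By Step 1 and (15), the six points
$$(0,0),\quad(0,1/q),\quad(1-a^*,1),\qquad(a,0),\quad(1,1-1/q^*),\quad(1,1)$$
are good for $k$.

The left endpoint in (3′) lies on the broken line through the first three points. The right endpoint lies on the broken line through the last three. By Lemma 1, $k$ is bounded in the range (3′). Steps 2–4 apply verbatim, with (3′) in place of (3). ∎
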